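\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Wip}{\mathrm{A}_+^1}
\newcommand{\eM}{\mathrm{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tT}{\tilde{\mathcal{T}}}
\newcommand{\tS}{\tilde{\mathcal{S}}_b}
\newcommand{\BV}{\mathrm{BV}}
\DeclareMathOperator{\Sect}{Sect}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
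\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Criteria for product formulas]{Criteria for product formulas in functional calculi for sectorial operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 47A60; Secondary 43A10, 47D03}
\keywords{Sectorial operator, functional calculus, product formula, Bernstein function, potential measure}

\begin{abstract}
We characterise the pairs of functions for which $(fg)(A)=f(A)g(A)$ holds for all operators $A$, in the holomorphic, the extended Stieltjes and the extended Hille-Phillips calculus. In the Stieltjes calculus, $f$ can be paired with every $g$ exactly when $1/f$ has bounded variation at infinity in sectors. For non-zero Bernstein functions with potential measures $U_f$ and $U_g$, the formula holds for all bounded semigroups exactly when $f(0+)>0$ or $U_f$ and $U_f*U_g$ are not mutually singular. These criteria contain the sufficient conditions of Hirsch, Martinez and Sanz, Schilling, and Batty, Gomilko and Tomilov.
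\end{abstract}

\maketitle

\section{Introduction}

The composition of two closed operators need not be closed, even when both are functions of one sectorial operator $A$. In the usual unbounded functional calculi, $f(A)g(A)$ is a restriction of the closed operator $(fg)(A)$. The product formula
\begin{equation}\label{main}
(fg)(A)=f(A)g(A)
\end{equation}
is therefore a regularity statement: every vector in the domain of $(fg)(A)$ should lie in the domain of $g(A)$. It can fail when $f$ cancels the growth of $g$, as it does for $f(z)=(1+z)^{-1}$, $g(z)=z$ and $A$ unbounded. The problem is to say exactly which pairs must be excluded.

Several sufficient conditions are known. Hirsch \cite{Hir} obtained \eqref{main} when $f$, $g$ and $fg$ are complete Bernstein functions. Martinez and Sanz \cite{MS} allowed linear combinations of such functions, provided that $1/f(1/z)$ is of the same kind. For negative generators of bounded $C_0$-semigroups, Schilling \cite{Sch} treated the case when $f$, $g$ and $fg$ are Bernstein functions. Batty, Gomilko and Tomilov \cite{BGT} removed the assumptions on $fg$ by means of an abstract theorem. They worked with an algebra $\tT$ containing the complete Bernstein functions, and with an algebra, called $\cP$ below, containing the Bernstein functions (see Sections \ref{secS} and \ref{secHP}).

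\begin{theorem}\cite[Theorems 4.16 and 5.4]{BGT}.\label{old}
The formula \eqref{main} holds in each of the following cases.
\begin{enumerate}[\rm(a)]
\item $A$ is sectorial, $f,g\in\tT$, $f$ does not vanish on $\C\setminus(-\infty,0]$, and $1/f(1/z)\in\tT$.
\item $-A$ generates a bounded $C_0$-semigroup, $g\in\cP$, and $f$ is a special Bernstein function, that is, $f$ and $z/f(z)$ are both Bernstein functions.
\end{enumerate}
\end{theorem}

They also showed that (b) does not extend to the Bernstein function $1-e^{-z}$. Since then the calculi have been enlarged \cite{BGT2}, \cite{Ha20}, and multiplication rules on subspaces of $\dom(A)$ have been given in \cite{Mir}. To our knowledge, the results of \cite{BGT} have remained the most general ones for \eqref{main} with equality of domains.

In this paper we find conditions which are both necessary and sufficient. In each of the three calculi of \cite{BGT}, the formula holds for all operators if and only if the equation
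\begin{equation}\label{bez}
g=u+vfg
\end{equation}
can be solved for $u$ and $v$ in certain Banach algebras (Theorems \ref{holpair}, \ref{Spair} and \ref{HPpair}). We then decide when it can be solved in the two settings of Theorem \ref{old}.

A function $f\in\tT$ satisfies \eqref{main} for all $g\in\tT$ and all sectorial $A$ if and only if, for each $\psi<\pi$, there is $R$ such that $f(z)\ne0$ for $|z|>R$, $|\arg z|<\psi$, and
\[
\sup_{|\theta|<\psi}\int_R^\infty\frac{|f'(te^{i\theta})|}{|f(te^{i\theta})|^2}\,dt<\infty
\]
(Theorem \ref{Sone}). Thus $f$ may have infinitely many zeros, and no integral representation of $1/f$ is needed.

For a non-zero Bernstein function $f$, let $U_f$ be the measure with Laplace transform $1/f$. Two such functions satisfy \eqref{main} for all bounded semigroups if and only if
\begin{equation}\label{crit}
f(0+)>0\quad\text{or}\quad U_f\text{ and }U_f*U_g\text{ are not mutually singular}
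\end{equation}
(Theorem \ref{BFpair}). It follows that the conclusion of Theorem \ref{old}(b) holds for a non-zero Bernstein function $f$ exactly when $f(0+)>0$ or $U_f$ is not singular with respect to Lebesgue measure (Corollary \ref{BFone}).

For functions in $\tT$ or in $\cP$, the operator $(fg)(A)$ is the closure of $f(A)g(A)$, by \cite[Proposition 2.3]{BGT}. So these criteria also decide when the product is always closed. Their necessity refers to the whole class of operators on arbitrary Banach spaces. For an individual operator we give a separate criterion, in the form of an a priori estimate (Theorem \ref{indiv}).

Our proof that \eqref{bez} is necessary adapts the duality argument which de Leeuw and Mirkil \cite{dLM} used for differential operators. For sectorial operators we use the bounded calculus of \cite{BGT2}. The link between non-singularity and invertibility in measure algebras is familiar from the Wiener-Pitt theorem \cite{WP} and from renewal theory \cite{Sg}, \cite{St}.

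\subsection*{Preliminaries}
All Banach spaces are complex, and $\mathcal L(X)$ is the algebra of bounded operators on $X$. Sums and products of operators have their natural domains. For $0<\omega\le\pi$, let $S_\omega=\{z\ne0:|\arg z|<\omega\}$, and let $\cO(S_\omega)$ be the algebra of holomorphic functions on $S_\omega$.

For $\omega<\pi$, we write $A\in\Sect(\omega)$ if $A$ is densely defined, $\sigma(A)\subset\overline{S}_\omega$, and $\lambda(\lambda-A)^{-1}$ is uniformly bounded for $\lambda\notin\overline{S}_\omega$. The union of these classes over $\omega<\phi$, on all Banach spaces, is denoted by $\Sect(\phi-)$. The \emph{sectorial} operators are those in $\Sect(\pi-)$. Throughout,
\[
r(z)=\frac1{1+z},\qquad \tau(z)=\frac{z}{(1+z)^2}.
\]

\section{Extended abstract functional calculus}

\subsection{Regularisation}
We use the framework of \cite[Chapter 1]{Ha06}. Let $\cE$ be a subalgebra of a commutative unital algebra $\cF$, and let $\Phi:\cE\to\mathcal L(X)$ be a homomorphism whose range contains an injective operator. A \emph{regulariser} for $f\in\cF$ is an element $e\in\cE$ such that $ef\in\cE$ and $\Phi(e)$ is injective. The elements which have a regulariser form an algebra $\cF_r$, and for them
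\[
\Phi(f):=\Phi(e)^{-1}\Phi(ef)
\]
is a closed operator, independent of $e$. We write $D(f)$ for its domain, and $\cF_b$ for the algebra of those $f\in\cF_r$ with $D(f)=X$. The following rules are standard; see \cite[Proposition 2.1]{BGT}.

\begin{proposition}\label{rules}
Let $f,g\in\cF_r$.
\begin{enumerate}[\rm(a)]
\item $\Phi(1)=1$ and $\Phi(f)+\Phi(g)\subset\Phi(f+g)$.
\item $\Phi(f)\Phi(g)$ is the restriction of $\Phi(fg)$ to $D(fg)\cap D(g)$.
\item If $fg=1$, then $\Phi(f)$ is injective and $\Phi(g)=\Phi(f)^{-1}$.
\end{enumerate}
\end{proposition}

By (b), the formula
\begin{equation}\label{mainA}
\Phi(fg)=\Phi(f)\Phi(g)
\end{equation}
is equivalent to $D(fg)\subset D(g)$. In particular it holds when $g\in\cF_b$. Moreover,
\begin{equation}\label{mono}
D(h)\subset D(vh),\qquad h\in\cF_r,\ v\in\cF_b.
\end{equation}

\subsection{Product formula in abstract functional calculus}

\begin{theorem}\label{abs}
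Let $f,g\in\cF_r$.
\begin{enumerate}[\rm(a)]
\item If $g=u+vfg$ for some $u,v\in\cF_b$, then \eqref{mainA} holds.
\item Let $\cF$ be an algebra of functions on a set containing $\Omega$. Assume that there are $x_z\in X$ and $\ell\in X^*$ such that
\[
\ell(x_z)=1,\qquad \Phi(e)x_z=e(z)x_z,\qquad z\in\Omega,\ e\in\cE.
\]
If \eqref{mainA} holds, then there are $\ell_1,\ell_2\in X^*$ such that
\[
g(z)=\ell_1(x_z)+\ell_2(x_z)f(z)g(z),\qquad z\in\Omega.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By \eqref{mono} and Proposition \ref{rules}(a),
\[
D(fg)\subset D(vfg)=D(u)\cap D(vfg)\subset D(g).
\]

(b) If $e$ is a regulariser for $h\in\cF_r$, then $\Phi(eh)x_z=\Phi(e)(h(z)x_z)$. Hence $x_z\in D(h)$ and $\Phi(h)x_z=h(z)x_z$. Let $G\subset X\oplus X$ be the graph of $\Phi(fg)$. Since $D(fg)\subset D(g)$, the map $(x,y)\mapsto\Phi(g)x$ is defined on the whole Banach space $G$. It is closed, and hence bounded. By the Hahn-Banach theorem there are $\ell_1,\ell_2\in X^*$ with
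\[
\ell(\Phi(g)x)=\ell_1(x)+\ell_2(\Phi(fg)x),\qquad x\in D(fg).
\]
Now take $x=x_z$.
\end{proof}

\begin{remark}
Part (a) contains the abstract result \cite[Theorem 2.5]{BGT}. There $f$ is invertible in $\cF_r$, and the assumptions include
\[
e_1,\ e_2,\ e_3,\ e_2g,\ e_3f^{-1}\in\cF_b,\qquad \ran\Phi(p(e_3))\subset\ran\Phi(e_1e_2),
\]
where $p$ is a polynomial which can be normalised as $p(\zeta)=1-\zeta\tilde p(\zeta)$. Then $u=p(e_3)g$ and $v=\tilde p(e_3)e_3f^{-1}$ solve \eqref{bez}. Clearly $v\in\cF_b$, and $u\in\cF_b$ because $\ran\Phi(p(e_3))\subset\ran\Phi(e_2)\subset D(g)$.
\end{remark}

The next theorem concerns a single calculus. It also reduces a whole class of second factors $g$ to one test element.

\begin{theorem}\label{indiv}
Let $e\in\cF_b$ be invertible in $\cF_r$, and assume that $\Phi(eb_n)\to1$ strongly for some sequence $(b_n)$ in $\cF_b$. For $f\in\cF_r$, the following are equivalent.
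\begin{enumerate}[\rm(i)]
\item \eqref{mainA} holds whenever $g\in\cF_r$ and $e^kg\in\cF_b$ for some $k\in\N$.
\item \eqref{mainA} holds for $g=e^{-1}$.
\item There is $C$ such that $\|x\|\le C(\|\Phi(f)x\|+\|\Phi(e)x\|)$ for all $x\in D(f)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). Assume (ii), let $g$ be as in (i), and let $x\in D(fg)$. Suppose that $x\in D(e^jg)$ for some $j\ge1$, as is the case for $j=k$. By \eqref{mono}, $x$ lies in the domain corresponding to $e^{j-1}fg=(fe^{-1})(e^jg)$. Proposition \ref{rules}(b) and (ii) give
\[
\Phi(e^jg)x\in D(fe^{-1})\subset D(e^{-1}),
\]
so $x\in D(e^{j-1}g)$. After $k$ steps we obtain $x\in D(g)$, which proves (i).

If (ii) holds, the closed graph theorem gives
\[
\|\Phi(e^{-1})y\|\le C(\|\Phi(fe^{-1})y\|+\|y\|),\qquad y\in D(fe^{-1}).
\]
Since $\Phi(fe^{-1})\Phi(e)=\Phi(f)$, we obtain (iii) by putting $y=\Phi(e)x$.

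Finally, assume (iii). Let $y\in D(fe^{-1})$ and $x_n=\Phi(b_n)y$. From
\[
\Phi(eb_n)\Phi(fe^{-1})\subset\Phi(fb_n)=\Phi(f)\Phi(b_n)
\]
we see that $x_n\in D(f)$ and $\Phi(f)x_n\to\Phi(fe^{-1})y$. Also $\Phi(e)x_n\to y$. By (iii), $(x_n)$ is a Cauchy sequence, and its limit $x$ satisfies $\Phi(e)x=y$. Thus $y\in D(e^{-1})$.
\end{proof}

\begin{remark}\label{testz}
In each calculus below, Theorem \ref{indiv} applies with $e=r$ and $b_n(z)=n(1+z)/(n+z)$, because $n(n+A)^{-1}\to1$ strongly. The test function $1+z$ in (ii) can be replaced by $z$. Indeed, $z$ is admissible in (i), while $D((1+z)f)\subset D(zf)$ by \eqref{mono}, and $D(z)=D(1+z)$.
\end{remark}

\section{Holomorphic calculus}

\subsection{Functions of bounded variation on sectors}
Let $A\in\Sect(\omega)$ be injective, and let $\omega<\psi<\pi$. Let $H_0^\infty(S_\psi)$ consist of those $e\in\cO(S_\psi)$ with $|e|\le C|\tau|^s$ for some $C,s>0$. The \emph{holomorphic calculus} is obtained by taking $\cE=H_0^\infty(S_\psi)$, $\cF=\cO(S_\psi)$ and
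\[
e(A)=\frac1{2\pi i}\int_{\partial S_\theta}e(\lambda)(\lambda-A)^{-1}\,d\lambda,\qquad \omega<\theta<\psi,
\]
with the boundary oriented downwards. It is consistent under a change of $\psi$ \cite[Chapter 2]{Ha06}.

For $0<\phi\le\pi$, let $\cB_\phi$ be the algebra of those $f\in\cO(S_\phi)$ such that, for each $\psi<\phi$, some product $\tau^nf$ is bounded on $S_\psi$. Powers of $\tau$ serve as regularisers, so $f(A)$ is defined for all $f\in\cB_\phi$ and all injective $A\in\Sect(\phi-)$.

For $0<\psi<\pi$, let $\cH_\psi$ be the Banach algebra of those $u\in\cO(S_\psi)$ for which
\[
\|u\|_{\cH_\psi}:=\sup_{S_\psi}|u|+\sup_{|\theta|<\psi}\int_0^\infty|u'(te^{i\theta})|\,dt<\infty.
\]
Let $\psi<\theta<\pi$. Then $|\lambda-z|\ge c(|\lambda|+|z|)$ for $z\in S_\psi$ and $\lambda\notin S_\theta$, so
\begin{equation}\label{res}
\|(\lambda-\cdot)^{-1}\|_{\cH_\psi}\le C_{\psi,\theta}|\lambda|^{-1},\qquad 0\ne\lambda\notin S_\theta.
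\end{equation}
We need the following result, in which $A$ need not be injective.

\begin{theorem}\cite[Theorem 1.2]{BGT2}.\label{Hcalc}
Let $A\in\Sect(\omega)$ and $\omega<\psi<\pi$. There is a bounded homomorphism $\Upsilon:\cH_\psi\to\mathcal L(X)$ which takes $(\lambda-\cdot)^{-1}$ to $(\lambda-A)^{-1}$ for every $\lambda\notin\overline S_\psi$.
\end{theorem}

Note that $\Upsilon(1)=1$, since $\Upsilon(r)=(1+A)^{-1}$ is injective.

\begin{lemma}\label{bdd}
Let $A\in\Sect(\omega)$ be injective, $\omega<\psi<\pi$ and $u\in\cH_\psi$. Then the operator $u(A)$ of the holomorphic calculus is bounded.
\end{lemma}

\begin{proof}
Take $\omega<\psi'<\theta<\psi$, and let $\Upsilon$ be the homomorphism on $\cH_{\psi'}$. For $e\in H_0^\infty(S_\psi)$, the Cauchy integral of $e$ over $\partial S_\theta$ converges as a Bochner integral in $\cH_{\psi'}$, by \eqref{res}. Hence $\Upsilon(e)=e(A)$. It follows that $(\tau u)(A)=\tau(A)\Upsilon(u)$, so $u(A)=\Upsilon(u)$.
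\end{proof}

The next lemma supplies the operators on which the product formula will be tested.

\begin{lemma}\label{model}
Let $0<\psi<\pi$. There are a Banach space $X_\psi$, an injective operator $A_\psi$ on $X_\psi$, and vectors $x_z\in X_\psi$ $(z\in S_\psi)$, such that
\begin{enumerate}[\rm(a)]
\item $A_\psi\in\Sect(\omega)$ for all $\omega\in(\psi,\pi)$, and $A_\psi x_z=zx_z$;
\item the functions $z\mapsto\ell(x_z)$, for $\ell\in X_\psi^*$, are precisely the members of $\cH_\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_z\in\cH_\psi^*$ be evaluation at $z$, and let $X_\psi$ be the closed span of these functionals.

(a) For $\lambda\notin\overline S_\psi$, the adjoint of multiplication by $(\lambda-\cdot)^{-1}$ takes $x_z$ to $(\lambda-z)^{-1}x_z$. So it restricts to an operator $R(\lambda)$ on $X_\psi$. These operators satisfy the resolvent identity, and by \eqref{res} $\lambda R(\lambda)$ is uniformly bounded outside $\overline S_\omega$ for each $\omega>\psi$. By considering the vectors $x_z$, we see that $-tR(-t)$ converges strongly to $1$ as $t\to\infty$, and to $0$ as $t\to0+$. The first limit shows that the common kernel of the operators $R(\lambda)$ is zero and their common range is dense. Hence they form the resolvent of a densely defined operator $A_\psi$, and $A_\psi x_z=zx_z$. The second limit shows that $A_\psi$ is injective.

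(b) Each $u\in\cH_\psi$ defines a functional on $X_\psi$ taking $x_z$ to $u(z)$. Conversely, let $\ell\in X_\psi^*$ and $u(z)=\ell(x_z)$. Extend $\ell$ to an element of $\cH_\psi^{**}$ of the same norm. By Goldstine's theorem, $u$ is the pointwise limit of a net $(u_\alpha)$ with $\|u_\alpha\|_{\cH_\psi}\le\|\ell\|$. The net is uniformly bounded, so the functions and their derivatives converge locally uniformly. Therefore $u$ is holomorphic, $|u|\le\|\ell\|$, and the variation of $u$ on each compact part of a ray is at most $\|\ell\|$. Thus $u\in\cH_\psi$.
\end{proof}

\subsection{Product formula in the holomorphic calculus}

\begin{theorem}\label{holpair}
Let $0<\phi\le\pi$ and $f,g\in\cB_\phi$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item \eqref{main} holds for every injective $A\in\Sect(\phi-)$.
\item For each $\psi<\phi$ there are $u,v\in\cH_\psi$ such that $g=u+vfg$ on $S_\psi$.
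\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{bdd} and Theorem \ref{abs}(a) show that (ii) implies (i). For the converse, let $\psi<\psi'<\phi$. Cauchy's formula gives $e(A_\psi)x_z=e(z)x_z$ for $e\in H_0^\infty(S_{\psi'})$ and $z\in S_\psi$. So Theorem \ref{abs}(b) applies to $A_\psi$, with $\Omega=S_\psi$ and with $\ell$ given by the constant function $1$. Now (ii) follows from Lemma \ref{model}(b).
\end{proof}

To make (ii) explicit, we consider the two ends of the sector separately. Let $h$ be meromorphic on $S_\phi$. We write $h\in\BV_\infty(S_\phi)$ if, for each $\psi<\phi$, there is $R>0$ such that $h$ has no poles in $\{z\in S_\psi:|z|>R\}$ and
\[
\sup_{|\theta|<\psi}\int_R^\infty|h'(te^{i\theta})|\,dt<\infty.
\]
We write $h\in\BV_0(S_\phi)$ if $h(1/z)\in\BV_\infty(S_\phi)$. A statement that $1/f$ lies in one of these classes includes the assertion that $f\not\equiv0$. For $\xi\in\{0,\infty\}$, the classes have the following properties.
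\begin{enumerate}[\rm(V1)]
\item $h\in\BV_\xi(S_\phi)$ if and only if $h\in\BV_\xi(S_\psi)$ for all $\psi<\phi$.
\item $\BV_\xi(S_\phi)$ is an algebra. Each member $h$ has a limit $h(\xi)$, uniformly in every smaller sector, and $h$ is invertible in the algebra if $h(\xi)\ne0$.
\item If $\varepsilon>0$ and $h(z)=O(|z|^{-\varepsilon})$ at infinity in every smaller sector, then $h\in\BV_\infty(S_\phi)$.
\item A holomorphic function in $\BV_0(S_\phi)\cap\BV_\infty(S_\phi)$ belongs to $\cH_\psi$ for all $\psi<\phi$. Moreover, $\cH_\psi\subset\BV_0(S_\psi)\cap\BV_\infty(S_\psi)$.
\end{enumerate}
Indeed, integration along rays shows that $h\in\BV_\xi(S_\phi)$ is bounded near $\xi$ in smaller sectors and has a limit along $(0,\infty)$. Vitali's theorem, applied to the dilates of $h$, makes the limit uniform. The product and quotient rules then give (V2). Property (V3) follows from Cauchy's estimates, and (V1) and (V4) follow from the definitions.

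\begin{lemma}\label{split}
Let $h\in\BV_\infty(S_\phi)$, $\psi<\phi$ and $N\in\N$. There is $v\in\cH_\psi$ such that, in $S_\psi$,
\[
v(z)=O(|z|^N)\quad(z\to0),\qquad v(z)-h(z)=O(|z|^{-N})\quad(z\to\infty).
\]
\end{lemma}

\begin{proof}
Take $\psi<\psi'<\phi$, and choose $R$ so that $h$ is holomorphic near $\{z\in\overline S_{\psi'}:|z|\ge R\}$. Let $\gamma$ be the arc $\{Re^{i\theta}:|\theta|\le\psi'\}$, oriented anticlockwise. Put
\[
H(z)=(1+z)^Nh(z),\qquad K(z)=\frac1{2\pi i}\int_\gamma\frac{H(\lambda)}{\lambda-z}\,d\lambda.
\]
Define $K_1=K$ for $|z|<R$, and $K_1=K+H$ for $|z|>R$. Moving $\gamma$ outwards with its endpoints fixed, and using the residue theorem, we see that $K_1$ extends holomorphically to $S_{\psi'}$. Let
\[
v=(1-r^N)^Nr^NK_1.
\]
The function $K$ is bounded near $0$ and near $\infty$, and $h$ is bounded near $\infty$ in $S_{\psi'}$. So both estimates hold in $S_{\psi'}$. By (V3), $v\in\BV_0(S_{\psi'})\cap\BV_\infty(S_{\psi'})$, and by (V4), $v\in\cH_\psi$.
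\end{proof}

\begin{theorem}\label{ends}
Let $f,g\in\cB_\phi$. For $\xi\in\{0,\infty\}$, consider the condition
\begin{equation}\label{Cxi}
g\in\BV_\xi(S_\phi)\quad\text{or}\quad 1/f\in\BV_\xi(S_\phi).
\end{equation}
\begin{enumerate}[\rm(a)]
\item If \eqref{Cxi} holds for both values of $\xi$, then the conditions of Theorem \ref{holpair} hold.
\item If the conditions of Theorem \ref{holpair} hold, then \eqref{Cxi} holds for each $\xi$ such that at least one of $f$, $1/f$, $g$, $1/g$ belongs to $\BV_\xi(S_\phi)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $\psi<\psi'<\phi$, and choose $N$ so that $\tau^{N-1}fg$ is bounded on $S_{\psi'}$. If $1/f\in\BV_\infty(S_\phi)$, let $v_\infty\in\cH_{\psi'}$ be given by Lemma \ref{split} for $h=1/f$. Otherwise let $v_\infty=0$. Define $v_0$ in the same way, with $0$ and $\infty$ interchanged by $z\mapsto1/z$. Put
\[
v=v_0+v_\infty,\qquad u=g-vfg.
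\]
Let $z\to\infty$ in $S_{\psi'}$. In the first case $u=fg(1/f-v)=O(|z|^{-1})$. In the second case $g\in\BV_\infty(S_\phi)$ and $u-g=-v_0fg=O(|z|^{-1})$. In either case $u\in\BV_\infty(S_{\psi'})$, by (V3). Similarly $u\in\BV_0(S_{\psi'})$. Hence $u,v\in\cH_\psi$.

(b) By (V2), the only cases to consider are those in which $f$ or $1/g$ belongs to $\BV_\xi(S_\phi)$ and has limit $0$ at $\xi$. Let $\psi<\phi$, and let $u,v\in\cH_\psi$ satisfy \eqref{bez}. In these two cases respectively,
\[
g=\frac{u}{1-vf}\in\BV_\xi(S_\psi),\qquad \frac1f=\frac{v}{1-u/g}\in\BV_\xi(S_\psi),
\]
because the denominator has limit $1$. Now use (V1).
\end{proof}

\begin{corollary}\label{holone}
Let $f\in\cB_\phi$, and let $A$ range over the injective operators in $\Sect(\phi-)$.
\begin{enumerate}[\rm(a)]
\item \eqref{main} holds for all $A$ and all $g\in\cB_\phi$ if and only if $1/f$ belongs to both $\BV_0(S_\phi)$ and $\BV_\infty(S_\phi)$.
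\item \eqref{main} holds for all $A$, and all $g\in\cB_\phi$ such that some $(r^kg)(A)$ is bounded, if and only if $1/f\in\BV_\infty(S_\phi)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Necessity follows from Theorem \ref{ends}(b), with $g(z)=z$ for $\xi=\infty$ and $g(z)=1/z$ for $\xi=0$. Theorem \ref{ends}(a) gives sufficiency in (a). It also gives sufficiency in (b) for $g(z)=z$, and Remark \ref{testz} then covers the other functions $g$.
\end{proof}

\begin{example}
In general, \eqref{bez} is weaker than \eqref{Cxi}. Let $f(z)=z^i$ and $g(z)=(c-z^i)^{-1}$, where $c>e^\pi$. Then $cg=1+fg$, so \eqref{main} holds for all injective sectorial operators. However, neither $g$ nor $1/f$ has a limit at $0$ or at $\infty$.
\end{example}

\section{Extended Stieltjes calculus}\label{secS}

\subsection{The algebras $\tS$ and $\tT$}
Let $\tS$ and $\tT$ consist, respectively, of the functions on $S_\pi$ of the forms
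\[
e(z)=\int_{[0,\infty)}\frac{\nu(ds)}{(1+sz)^n},\qquad
f(z)=a+\int_{[0,\infty)}\frac{z^n\,\mu(ds)}{(1+sz)^n}.
\]
Here $n\in\N$, $a\in\C$, and $\nu(ds)$ and $(1+s)^{-n}\mu(ds)$ are finite complex measures. We take the following facts from \cite[Section 4]{BGT}. Both classes are algebras, and $\tT$ contains the complete Bernstein functions and the powers $z^\beta$ with $\re\beta>0$. For each sectorial operator $A$, the formula
\[
e(A)=\int_{[0,\infty)}(1+sA)^{-n}\,\nu(ds)
\]
defines a homomorphism on $\tS$. Its extension by regularisation is the \emph{extended Stieltjes calculus}. If $f\in\tT$, then $r^nf\in\tS$ for some $n$, and $f(A)=(1+A)^n(r^nf)(A)$.

For $\psi<\pi$, the map $s\mapsto(1+s\,\cdot)^{-n}$ is continuous from $(0,\infty)$ to $\cH_\psi$, and its norm is constant. So the integral defining $e$ is a Bochner integral in $\cH_\psi$. This has two consequences. First, $\tS\subset\cH_\psi$ for all $\psi<\pi$, and hence
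\begin{equation}\label{TBV}
\tT\subset\cB_\pi\cap\BV_0(S_\pi).
\end{equation}
Second, if $A\in\Sect(\psi-)$, then $e(A)=\Upsilon(e)$ for $e\in\tS$. Therefore the extended Stieltjes calculus agrees on $\tT$ with the abstract calculus given by $\cE=\cH_\psi$, $\cF=\cO(S_\psi)$ and $\Phi=\Upsilon$.

\subsection{Product formula in the extended Stieltjes calculus}
No injectivity is assumed in this subsection.

\begin{theorem}\label{Spair}
Let $f,g\in\tT$ and $0<\phi\le\pi$. Then \eqref{main} holds for every $A\in\Sect(\phi-)$ if and only if, for each $\psi<\phi$, there are $u,v\in\cH_\psi$ such that $g=u+vfg$ on $S_\psi$.
\end{theorem}

\begin{proof}
For sufficiency, apply Theorem \ref{abs}(a) to the calculus defined by $\Upsilon$. For necessity, note that $e(A_\psi)x_z=e(z)x_z$ for $e\in\tS$, and apply Theorem \ref{abs}(b) and Lemma \ref{model}(b).
\end{proof}

\begin{theorem}\label{Sone}
For $f\in\tT$ and $0<\phi\le\pi$, the following are equivalent.
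\begin{enumerate}[\rm(i)]
\item \eqref{main} holds for all $g\in\tT$ and all $A\in\Sect(\phi-)$.
\item There is an unbounded complete Bernstein function $g$ such that \eqref{main} holds for all $A\in\Sect(\phi-)$.
\item $1/f\in\BV_\infty(S_\phi)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). Let $g$ be as in (ii). Then $1/g(1/z)$ is a complete Bernstein function \cite[Chapter 7]{SSV}, so $1/g\in\BV_\infty(S_\phi)$ by \eqref{TBV}. As $g(t)\to\infty$ when $t\to\infty$, we have $g\notin\BV_\infty(S_\phi)$. Theorems \ref{Spair} and \ref{ends}(b) now give (iii).

Assume (iii), and let $g\in\tT$. Then \eqref{Cxi} holds at $\infty$, and it holds at $0$ by \eqref{TBV}. Theorems \ref{ends}(a) and \ref{Spair} give (i).
\end{proof}

By \eqref{TBV}, the assumption $1/f(1/z)\in\tT$ implies (iii) for $\phi=\pi$. So Theorem \ref{Sone} contains Theorem \ref{old}(a). We also obtain the exact range of the sum formula in \cite[Corollary 1]{Hir} and \cite[Corollary 4.19]{BGT}.

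\begin{corollary}
Let $g\in\tT$. Then $f(A)+(fg)(A)=(f+fg)(A)$ for all $f\in\tT$ and all sectorial $A$ if and only if $1/(1+g)\in\BV_\infty(S_\pi)$.
\end{corollary}

\begin{proof}
By Proposition \ref{rules}(a), $D(f+fg)\cap D(f)\subset D(fg)$. So the identity is equivalent to $D((1+g)f)\subset D(f)$. This is the product formula for the pair $(1+g,f)$, and Theorem \ref{Sone} applies.
\end{proof}

\begin{example}
The function $f(z)=z+z^{1/2}\sin(\log z)$ is a linear combination of $z$ and $z^{1/2\pm i}$, so it belongs to $\tT$. It has infinitely many zeros in $(0,1)$. Nevertheless $1/f(z)=O(|z|^{-1})$ at infinity, so \eqref{main} holds for all $g\in\tT$ and all sectorial $A$.

On the other hand, a non-zero limit at infinity is not enough. Let
\[
f(z)=1+\frac{z^{1+i}}{(1+z)\log(e+z)}.
\]
Since $1-r(z)$ and $1-1/\log(e+z)$ are complete Bernstein functions, $f\in\tT$. We have $f(z)\to1$ as $z\to\infty$ in $S_\pi$, but $|(1/f)'(t)|\sim(t\log t)^{-1}$ as $t\to\infty$. Hence there are sectorial operators $A$, of arbitrarily small angle, for which $f(A)A\ne(zf)(A)$.
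\end{example}

\section{Hille-Phillips calculus}\label{secHP}

\subsection{Product formula in the extended HP-calculus}
Let $\eM$ be the convolution algebra of finite complex measures on $[0,\infty)$, with the total variation norm, and let $L^1$ be the ideal of absolutely continuous measures. We write
\[
\widehat\nu(z)=\int_{[0,\infty)}e^{-zs}\,\nu(ds),\qquad z\in\C_+:=S_{\pi/2}.
\]
The set $\Wip=\{\widehat\nu:\nu\in\eM\}$ is a Banach algebra with the norm $\|\widehat\nu\|=\|\nu\|$.

In this section, $-A$ is the generator of a bounded $C_0$-semigroup $(T(t))_{t\ge0}$, and ``all $A$'' refers to all such operators. The \emph{extended Hille-Phillips (HP) calculus} is obtained from
\[
\cE=\Wip,\qquad\cF=\cO(\C_+),\qquad\widehat\nu(A)x=\int_{[0,\infty)}T(t)x\,\nu(dt).
\]
Let $\cP$ be the algebra of those $f$ such that $r^kf\in\Wip$ for some $k\in\N$. Its members are regularisable for all $A$, and they include the Bernstein functions \cite[Lemma 2.5]{GHT}. Let $-A_L$ be the generator of the left shift semigroup $(T(t)x)(s)=x(s+t)$ on $C_0[0,\infty)$.

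\begin{theorem}\label{HPpair}
Let $f,g\in\cO(\C_+)$ be regularisable for $A_L$; for example, let $f,g\in\cP$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item \eqref{main} holds for all $A$ for which $f$ and $g$ are regularisable.
\item \eqref{main} holds for $A=A_L$.
\item $g=u+vfg$ for some $u,v\in\Wip$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{abs}(a) shows that (iii) implies (i), and (i) implies (ii). Assume (ii). Theorem \ref{abs}(b) applies with $\Omega=\C_+$, $x_z(s)=e^{-zs}$ and $\ell(x)=x(0)$. Each functional on $C_0[0,\infty)$ is given by some $\nu\in\eM$, and its value at $x_z$ is $\widehat\nu(z)$. This gives (iii).
\end{proof}

\begin{corollary}
Let $f\in\cP$. Then \eqref{main} holds for all $g\in\cP$ and all $A$ if and only if $1-vf=\widehat\nu$ for some $v\in\Wip$ and $\nu\in L^1$.
\end{corollary}

\begin{proof}
For $g(z)=1+z$, equation \eqref{bez} says that $1-vf=ur$, which is the transform of an element of $L^1$. This proves necessity.

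Conversely, the functions $n/(n+z)$ lie in $r\Wip$, and they are the transforms of an approximate identity for $L^1$. So $\|1-vf-wr\|<1$ for some $w\in\Wip$. Then $d=vf+wr$ is invertible in $\Wip$, and
\[
1+z=d^{-1}w+d^{-1}vf\cdot(1+z).
\]
Now apply Theorems \ref{abs}(a) and \ref{indiv}.
\end{proof}

\subsection{Product formula for Bernstein functions}
We recall some facts from \cite[Chapters 3 and 5]{SSV}. A Bernstein function has the form
\begin{equation}\label{LK}
f(z)=a+bz+\int_{(0,\infty)}(1-e^{-zs})\,\mu(ds),
\end{equation}
where $a=f(0+)\ge0$, $b\ge0$, and $\mu$ is a positive measure which integrates $\min(1,s)$. There is a vaguely continuous convolution semigroup $(\eta_t)_{t\ge0}$ of sub-probability measures with $\widehat\eta_t=e^{-tf}$. For $f\ne0$ and $\lambda>0$, the \emph{potential measure} and the \emph{resolvent measures} of $f$ are
\[
U_f=\int_0^\infty\eta_t\,dt,\qquad \rho_\lambda=\lambda\int_0^\infty e^{-\lambda t}\eta_t\,dt.
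\]
They all have the same null sets, and
\[
\widehat U_f=\frac1f,\qquad\widehat\rho_\lambda=\frac\lambda{\lambda+f},\qquad\|\rho_\lambda\|=\frac\lambda{\lambda+a}.
\]
By Fubini's theorem, the null sets of a convolution of positive measures depend only on the null sets of the factors.

Let $g$ be another non-zero Bernstein function, with resolvent measures $\sigma_\lambda$. Let $N_g$ be the closure in $\eM$ of the ideal $\sigma_1*\eM$. Part (b) of the next lemma is an instance of the band property of the space of strong continuity of an adjoint positive semigroup, due to de Pagter \cite{dP} (see also \cite{NP}). We include a direct proof.

\begin{lemma}\label{band}
\begin{enumerate}[\rm(a)]
\item A measure $\nu\in\eM$ belongs to $N_g$ if and only if $\|\sigma_\lambda*\nu-\nu\|\to0$ as $\lambda\to\infty$.
\item If $\nu\in N_g$, $\kappa\in\eM$ and $\kappa\ll|\nu|$, then $\kappa\in N_g$.
\item For positive $\nu\in\eM$, the following are equivalent:
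\begin{enumerate}[\rm(i)]
\item $\dist(\nu,N_g)<\|\nu\|$;
\item there is a non-zero $\kappa\in N_g$ with $0\le\kappa\le\nu$;
\item $\nu$ and $\nu*U_g$ are not mutually singular.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Taking Laplace transforms, one checks that
\[
\sigma_\lambda=\sigma_1*(\lambda\delta_0+(1-\lambda)\sigma_\lambda),\qquad
\sigma_1-\sigma_\lambda*\sigma_1=\lambda^{-1}\sigma_\lambda*(\delta_0-\sigma_1).
\]
The first identity shows that $\sigma_\lambda*\nu\in N_g$ for all $\nu\in\eM$, so the condition is sufficient. The second shows that the condition holds on $\sigma_1*\eM$. It extends to the closure because $\|\sigma_\lambda\|\le1$.

(b) Let $\varphi$ be a bounded Lipschitz function on $[0,\infty)$. There is $C$ such that $|\varphi(s+t)-\varphi(t)|\le C(1-e^{-s})$ for all $s,t\ge0$. Hence
\begin{align*}
\|\sigma_\lambda*(\varphi\nu)-\varphi\cdot(\sigma_\lambda*\nu)\|
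&\le C\|\nu\|\int(1-e^{-s})\,\sigma_\lambda(ds)\\
&\le C\|\nu\|\frac{g(1)}{\lambda+g(1)}\to0
\end{align*}
as $\lambda\to\infty$. By (a), $\varphi\nu\in N_g$. Such functions $\varphi$ are dense in $L^1(|\nu|)$ and $N_g$ is closed, so (b) follows.

(c) Assume (i), so that $\|\nu-\nu'\|<\|\nu\|$ for some $\nu'\in N_g$. Then $\nu$ and $\nu'$ are not mutually singular. By (b), the infimum $\kappa=\nu\wedge|\nu'|$ satisfies (ii). If (iii) holds, then $\nu$ and $\nu*\sigma_1$ are not mutually singular, and $\kappa=\nu\wedge(\nu*\sigma_1)$ satisfies (ii) for the same reason.

Assume (ii). Then $\|\nu-\kappa\|<\|\nu\|$, which gives (i). By (a), $\kappa$ is the norm limit of the measures $\sigma_\lambda*\kappa$, each of which is absolutely continuous with respect to $\nu*U_g$. So $\kappa\ll\nu*U_g$. Since $0\ne\kappa\le\nu$, this gives (iii).
\end{proof}

\begin{theorem}\label{BFpair}
Let $f$ and $g$ be non-zero Bernstein functions. Then \eqref{main} holds for all $A$ if and only if $f(0+)>0$ or the measures $U_f$ and $U_f*U_g$ are not mutually singular. Otherwise \eqref{main} fails for $A=A_L$.
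\end{theorem}

\begin{proof}
Consider the following members of $\Wip$:
\[
p=\frac f{1+f}=1-\widehat\rho_1,\qquad q=\frac1{1+g}=\widehat\sigma_1.
\]
We first show that \eqref{bez} is solvable in $\Wip$ if and only if
\begin{equation}\label{unit}
\alpha p+\beta q=1\quad\text{for some }\alpha,\beta\in\Wip.
\end{equation}
Multiplying \eqref{unit} by $g$ gives $g=\beta(1-q)+\alpha(1-p)fg$. Conversely, multiplying \eqref{bez} by $(1-p)q$ gives
\[
(1-p)(1-q)=u(1-p)q+vp(1-q),
\]
so $1$ belongs to the ideal generated by $p$ and $q$. By Theorem \ref{HPpair}, it remains to prove that \eqref{unit} is equivalent to \eqref{crit}.

Assume \eqref{crit}. Then $\dist(\rho_1,N_g)<1$. Indeed, if $f(0+)>0$ then $\|\rho_1\|<1$. In the other case $\rho_1$ and $\rho_1*U_g$ are not mutually singular, and Lemma \ref{band}(c) applies. So $\|1-p-\beta q\|<1$ for some $\beta\in\Wip$. Hence $p+\beta q$ is invertible, and \eqref{unit} follows.

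Now assume that \eqref{crit} fails. For every $\lambda>0$, $\rho_\lambda$ is then a probability measure which is singular with respect to $\rho_\lambda*U_g$. By Lemma \ref{band}(c), $\dist(\rho_\lambda,N_g)=1$. If \eqref{unit} held, we would have
\[
1\le\|\widehat\rho_\lambda-\beta q\widehat\rho_\lambda\|=\|\alpha p\widehat\rho_\lambda\|
=\lambda\|\alpha\widehat\rho_1(1-\widehat\rho_\lambda)\|\le2\lambda\|\alpha\|.
\]
This is impossible for small $\lambda$.
\end{proof}

From now on, ``singular'' without qualification refers to Lebesgue measure.

\begin{corollary}\label{BFone}
Let $f$ be a non-zero Bernstein function. Then \eqref{main} holds for all $g\in\cP$ and all $A$ if and only if $f(0+)>0$ or $U_f$ is not singular.
\end{corollary}

\begin{proof}
By Remark \ref{testz}, we need only consider $g(z)=z$. Then $U_g$ is Lebesgue measure, and $U_f*U_g$ has the density $s\mapsto U_f([0,s])$. This density is positive for $s>0$, because $1/f(t)$ does not decay exponentially as $t\to\infty$. So $U_f*U_g$ is equivalent to Lebesgue measure, and Theorem \ref{BFpair} applies.
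\end{proof}

The condition can often be read from \eqref{LK}. Case (b) below is Theorem \ref{old}(b).

\begin{corollary}\label{Levy}
Let $f\ne0$ be given by \eqref{LK}. Then \eqref{main} holds for all $g\in\cP$ and all $A$ in each of the following cases:
\begin{enumerate}[\rm(a)]
\item $a>0$ or $b>0$;
\item $f$ is a special Bernstein function;
\item for some $\varepsilon>0$, some convolution power of the restriction of $\mu$ to $(\varepsilon,\infty)$ is not singular.
\end{enumerate}
If $f$ is bounded and $a=0$, the conclusion holds if and only if some convolution power of $\mu$ is not singular.
\end{corollary}

\begin{proof}
We use Corollary \ref{BFone}, and we may assume that $a=0$.

(a) The function $f(z)/z$ is the transform of $b\delta_0+\mu((s,\infty))\,ds$. The convolution of this measure with $U_f$ is Lebesgue measure, which therefore dominates $bU_f$.

(b) Let $z/f(z)$ have the data $a',b',\mu'$ in \eqref{LK}. Then
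\[
U_f=b'\delta_0+\big(a'+\mu'((s,\infty))\big)\,ds.
\]
This is singular only if $f$ is constant, which is excluded by $a=0$.

(c) Let $\kappa$ be the restriction, let $m=\|\kappa\|$, and suppose that $\kappa^{*n}$ is not singular. Then $f-(m-\widehat\kappa)$ is a Bernstein function, with convolution semigroup $(\eta'_t)$ say, and
\[
\eta_t\ge e^{-mt}\frac{t^n}{n!}\,\kappa^{*n}*\eta'_t.
\]
So $U_f$ dominates the convolution of $\kappa^{*n}$ with a non-zero positive measure, and it is not singular.

If $f$ is bounded, then $b=0$, $\mu$ is finite, and $U_f=\sum_{n\ge0}\|\mu\|^{-n-1}\mu^{*n}$. This gives the last statement.
\end{proof}

Theorem \ref{BFpair} also extends Schilling's result, in which $fg$ is itself a Bernstein function.

\begin{corollary}
Let $f$ and $g$ be non-zero Bernstein functions, and assume that $fg$ is a linear combination of Bernstein functions. Then \eqref{main} holds for all $A$.
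\end{corollary}

\begin{proof}
We may assume that $f$ is not constant. Write $\Delta h(z)=h(z+1)-h(z)$. By \eqref{LK}, $\Delta h\in\Wip$ for every Bernstein function $h$. So $\Delta f$, $\Delta g$ and $\Delta(fg)$ belong to $\Wip$. Let $\kappa(ds)=(1-e^{-s})\rho_1(ds)$. Then $0\le\kappa\le\rho_1$, and $\kappa\ne0$ because $f$ is not constant. Moreover,
\[
(1+g)\widehat\kappa=\frac{(1+g)\Delta f}{(1+f)(1+f+\Delta f)}
=\frac{\Delta(fg)+\Delta f-(f+\Delta f)\Delta g}{(1+f)(1+f+\Delta f)}.
\]
The last expression belongs to $\Wip$, since $f$ and $f+\Delta f=f(\cdot+1)$ are Bernstein functions. Hence $\kappa\in N_g$. By Lemma \ref{band}(c) with $\nu=\rho_1$, condition \eqref{crit} holds.
\end{proof}

\begin{example}
The function $f(z)=z+1-e^{-z}$ is covered by Corollary \ref{Levy}(a), but it is not special. If it were, the formula in the proof of Corollary \ref{Levy}(b) would show that the density of $U_f$ is at least $a'=\lim_{z\to0}z/f(z)=1/2$. However, $1/f(z)=\sum_{n\ge0}e^{-nz}(1+z)^{-n-1}$, so the density equals $e^{-s}$ on $(0,1)$.
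\end{example}

\begin{example}
The formula can fail in both orders for two unbounded Bernstein functions. Let $t_n=2^{-n^2}$ for $n\in\N$, and
\[
f(z)=\sum_{n\text{ odd}}n(1-e^{-t_nz}),\qquad g(z)=\sum_{n\text{ even}}n(1-e^{-t_nz}).
\]
At $z_m=i\pi/t_m$, the terms with $n<m$ vanish, the term with $n=m$ equals $2m$, and the remaining terms have total modulus at most $\pi\sum_{n>m}n2^{m^2-n^2}$, which tends to $0$. Thus $f(z_m)\to0$ and $|g(z_m)|\to\infty$ along even $m$, and the roles are reversed along odd $m$. A solution of \eqref{bez} in $\Wip$ would give $|g|\le C(1+|fg|)$ on $\overline\C_+$. Hence neither $f(A_L)g(A_L)$ nor $g(A_L)f(A_L)$ equals $(fg)(A_L)$. On the other hand, the pair $(f,f)$ satisfies \eqref{crit}, since $U_f*U_f=\int_0^\infty t\eta_t\,dt$ is equivalent to $U_f$.
\end{example}

\begin{example}
There is a Bernstein function $f$ such that $f(z)\to1$ as $z\to\infty$ in $\overline\C_+$, but $f(A_L)A_L\ne(zf)(A_L)$. Let $\nu$ be the probability measure on the circle given by the Riesz product
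\[
\prod_{n\ge1}(1+c_n\cos4^ns),\qquad c_n=\frac1{\log(n+2)}.
\]
Its Fourier coefficients tend to $0$, and $\nu^{*k}$ is the Riesz product with coefficients $2(c_n/2)^k$. These are not square-summable, so $\nu^{*k}$ is singular \cite[Chapter V, \S7]{Zy}. Regard $\nu$ as a measure $\mu$ on $(0,2\pi]$, and let $f=1-\widehat\mu$. Reduction modulo $2\pi$ takes $\mu^{*k}$ to $\nu^{*k}$, so every $\mu^{*k}$ is singular. By Corollary \ref{Levy}, Remark \ref{testz} and Theorem \ref{HPpair}, \eqref{main} fails for $g(z)=z$ and $A=A_L$.

To find the limit of $f$, note that $\int e^{-ijs}\varphi(s)\,\mu(ds)\to0$ as $|j|\to\infty$ through the integers, for each trigonometric polynomial $\varphi$. By density this holds uniformly for $\varphi$ in compact subsets of $L^1(\mu)$. The functions $e^{-\zeta s}$, with $\re\zeta\ge0$ and $0\le\im\zeta\le1$, tend to $0$ in $L^1(\mu)$ as $\re\zeta\to\infty$, and so they form a relatively compact set. Writing $z=\zeta+ij$, we conclude that $\widehat\mu(z)\to0$ as $z\to\infty$ in $\overline\C_+$.
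\end{example}

\end{document}
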